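\documentclass[final,sort&compress]{aipproc}
\layoutstyle{6x9}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{braket}

\begin{document}

\title{Soft poles of twist-3 parton distributions from LCWFs}
\author{Claude}
\date{Autonomous unpublished manuscript}

{address={}}

\begin{abstract}
Overlap models of twist-3 distributions tend to vanish when one parton becomes
soft, which is where single spin asymmetries probe them. We prove that, at a
fixed transverse cutoff, no number of valence-like Fock states can change this.
We then express the boundary values through light-cone wave functions (LCWFs)
of arbitrary parton content, to first order in the coupling of the soft parton.
The soft fermion pole is an overlap in which a quark and a gluon trade places.
This formula reproduces the hard-pole terms of the known nonsinglet evolution
equation. For a $qqq+qqqg$ nucleon with orbital motion we obtain both soft
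poles in closed form, and both are nonzero at the reference scale.
\end{abstract}

\maketitle

Twist-3 distributions measure the interference between nucleon states that
differ by one parton, and they can now be extracted from global
fits~\cite{VPR}. Single spin asymmetries single out their values at zero gluon
momentum, the soft gluon pole (SGP), and at zero quark momentum, the soft
fermion pole (SFP). The latter can be as important as the former in
hadronic collisions~\cite{KT}. In the LCWF model of Refs.~\cite{Pirnay,BLMP}
both vanish at the reference scale and arise only through evolution.

The two poles are understood to very different degrees. A recent Hamiltonian
calculation with a dynamical gluon estimates the SGP by extrapolation from
finite gluon momenta~\cite{BLFQ}. Burkardt has related it to color
correlations in the transverse plane~\cite{Burkardt}, and the corresponding
Sivers function has been computed from three-quark LCWFs~\cite{PY}. The SFP is
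known to arise at one loop for partonic targets~\cite{MSZ,MW}, but it was found
to vanish in diquark models of the nucleon~\cite{KQZ}. We know of no LCWF
representation for it. Our main result, Eq.~\eqref{SFP}, supplies one. It builds
on the observation of Antonuccio, Brodsky and Dalley that the Hamiltonian ties
the end-point values of LCWFs to lower Fock components~\cite{ABD}, which has
been discussed for generalized parton distributions in Ref.~\cite{GPD}.

\medskip

We use light-cone gauge, massless quarks and $D_\mu=\partial_\mu-igA_\mu$.
Fields depend on a transverse position $b$ and a momentum fraction $x$ of either
sign, $\varphi(z^-)=(2\pi)^{-1/2}\int dx\,e^{-ixp^+z^-}\varphi(x)$. For
transverse vectors we write $v_\pm=v^1\pm iv^2$. The good quark field
$\psi_\lambda(x,b)$, $\lambda=\pm$, annihilates a quark of helicity
$\lambda/2$ for $x>0$ and creates an antiquark for $x<0$. The gluon field obeys
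$A^i(-x)=A^i(x)^\dagger$, and $A_\mp(x)=a_\pm(x)/\sqrt{x}$ for $x>0$, where
$a_\pm$ annihilates a gluon of helicity $\pm1$. The canonical
(anti)commutators are $\delta(x-x')\delta^2(b-b')$, and $F^i(x)=-ixA^i(x)$.
The standard Hamiltonian $H=2p^+P^-$~\cite{BPP} reads
\begin{align}\label{H}
 H&=\int d^2b\int dx\,:\!\Bigl[\frac1x\sum_\lambda\chi^\dagger_\lambda\chi_\lambda
   +\frac1{x^2}\,|\nabla\!\cdot\!F^c-gj^c|^2+|F^c_{12}|^2\Bigr]\!:\,,\\
 \chi_\lambda&=-i\nabla_\lambda\psi_\lambda+gJ_\lambda\,,\qquad
 J_\lambda(x,b)=\int\frac{dy}{\sqrt{2\pi}}\,A_\lambda(x-y,b)\,\psi_\lambda(y,b)\,.\notag
\end{align}
Here $j^c$ is the color charge density of quarks and gluons, so that
$\sqrt{2\pi}\,j^c(0,b)=\rho^c(b)=\sum_lT^c_l\,\delta^2(b-b_l)$, summed over
partons. Let $V$ be the term of order $g$ in $H$. By transverse boost invariance,
each splitting vertex in $V$ is linear and homogeneous in the relative momentum
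$\kappa=(x'k-xk')/(x+x')$ of the two daughters.

We build the nucleon from a core $\ket{h}$ and its soft tail $\ket{t}$. The core
is any finite sum of Fock components whose LCWFs are continuous, decrease
rapidly at large transverse momenta, and vanish if some fraction is below
$\epsilon>0$. The tail is given by first-order perturbation theory,
\begin{align}\label{state}
 \ket{p}=\ket{h}+\ket{t}\,,\qquad \ket{t}=-D^{-1}V_{\rm soft}\ket{h}\,,\qquad
 D=\kappa^2\,\frac{x+x'}{xx'}+E\,.
\end{align}
The operator $V_{\rm soft}$ contains all splittings in $V$ with $|\kappa|<\Lambda$
and one daughter fraction below $\delta<\epsilon/2$. The function $E\ge0$ is the
off-shellness of the parent configuration. It depends on the binding
mechanism, but it will drop out, as will $\delta$. The norm of the tail is
a relative correction of order $\alpha_s$ and is omitted.

\medskip

For a given flavor, all quark-gluon twist-3 distributions, chiral even or odd,
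are contained in the normalized expectation value
\begin{align}\label{Theta}
 \Theta^i_\Gamma(x_1,x_2,x_3)=\frac{g}{\sqrt{2\pi}}\int d^2b\,
 \bigl\langle:\!\psi^\dagger(-x_1,b)\,\Gamma\,F^i(x_2,b)\,\psi(x_3,b)\!:\bigr\rangle\,,
\end{align}
where $x_1+x_2+x_3=0$ and $\Gamma$ is a matrix in helicity space. If $\Gamma$
projects on helicity $\lambda$ and the nucleon has transverse spin $s$, then
$\Theta^i=(\tilde s^iT-i\lambda s^i\Delta T)/2$, with
$\tilde s=(s^2,-s^1)$. The functions $T$ and $\Delta T$ are
$T_{\bar qFq}$ and $\Delta T_{\bar qFq}$ of Ref.~\cite{BMP}. By parity it is
enough to take $\lambda=+$. Put $T_\pm=T\pm\Delta T$ and
$\theta_\sigma=\Theta^1-i\sigma\Theta^2$. For $x_2>0$,
\begin{align}\label{theta}
 \theta_\sigma=\frac{i\sigma}{2}\,s_{-\sigma}T_{-\sigma}
 =-ig\sqrt{\frac{x_2}{2\pi}}\int d^2b\,
 \bigl\langle:\!\psi_+^\dagger(-x_1,b)\,t^ca^c_\sigma(x_2,b)\,\psi_+(x_3,b)\!:\bigr\rangle\,.
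\end{align}

The ordinary densities $q(x)$ and $G(x)$ show why a tail is needed. Consider any
state, with finitely or infinitely many Fock components, in which gluon
transverse momenta are bounded by $\Lambda$. For $x_2,x_3>0$ and
$C=\alpha_sC_F\Lambda^2/4\pi$ one has
\begin{align}\label{bound}
 \int_0^{1-x_2}\! dx_3\,x_3\,\frac{T^2+\Delta T^2}{q(x_2+x_3)}\le C\,x_2G(x_2)\,,\qquad
 \int_0^{1-x_3}\! dx_2\,\frac{T^2+\Delta T^2}{q(x_2+x_3)}\le C\,q(x_3)\,.
\end{align}
To see this, apply the Cauchy--Schwarz inequality to Eq.~\eqref{theta}, as is
done for structure functions in Ref.~\cite{ST}. The squared norm on the side of
$\psi_+^\dagger$ is $q(x_2+x_3)/2$. On the other side, the color map
$v^c\mapsto t^cv^c$ has squared norm $C_F$. A second application, to
$a(b)=\int_{|k|<\Lambda}d^2k\,e^{ikb}a(k)/2\pi$, gives $\Lambda^2/4\pi$ times
the number of gluons. Summing over $\sigma$ we get
$T^2+\Delta T^2\le C\,x_2\,q(x_2+x_3)\,n(x_2,x_3)$, where $n$ is the density of
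gluon-quark pairs, half of which have $\lambda=+$. Momentum conservation
implies $\int dx_3\,x_3\,n\le G(x_2)$ and $\int dx_2\,x_2\,n\le q(x_3)$, and
Eq.~\eqref{bound} follows.

By Fatou's lemma, the SGP approached from this region vanishes if $xG(x)\to0$ as
$x\to0$, and the SFP vanishes if $q(x)\to0$. The zeros found in
Ref.~\cite{Pirnay} therefore survive any extension of the Fock expansion that
keeps the input valence-like and the transverse momenta bounded. What matters is
the end-point behavior.

\medskip

We now state the main result. For the state~\eqref{state} and $x\ne0$, the
function $\Theta_\Gamma$ has the same limit from both sides of each line $x_k=0$.
With $r=b-b'$ and $\Lambda\to\infty$, the limits are expectation values in the
core:
\begin{align}
 \Theta^i_\Gamma(-x,0,x)&=\frac{\alpha_s}{\pi}\int d^2b\,d^2b'\,\frac{r^i}{r^2}\,
 \bigl\langle:\!\psi^\dagger(x,b)\,\Gamma t^c\,\psi(x,b)\,\rho^c(b')\!:\bigr\rangle_h\,,
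 \label{SGP}\\
 \Theta^i_\Gamma(-x,x,0)&=-\frac{\alpha_s}{\pi}\,x\sum_\lambda\int_{-1}^{1}dy
 \int\frac{d^2b\,d^2b'}{r_\lambda}\notag\\
 &\qquad\times\bigl\langle:\![\psi^\dagger(x,b)\Gamma]_\lambda\,A^i(x,b)\,
 A_\lambda(-y,b')\,\psi_\lambda(y,b')\!:\bigr\rangle_h\,.
 \label{SFP}
\end{align}
The line $x_1=0$ follows from
$\Theta_\Gamma(x_1,x_2,x_3)^*=\Theta_{\Gamma^\dagger}(-x_3,-x_2,-x_1)$.
Equation~\eqref{SGP} is Burkardt's relation~\cite{Burkardt}. We include it because
one derivation gives both.

Let $\varphi(u)$ be the field in Eq.~\eqref{Theta} whose fraction $u$ tends to
zero, and take $\delta<|x|/2$. The core has no parton below $\delta$, the tail
has exactly one, and the operator changes their number by one. Hence only the
core-tail interference contributes. For $u>0$ the field annihilates $\ket{h}$,
and $\varphi\ket{t}=-D^{-1}[\varphi,V]\ket{h}$. For $u<0$ it annihilates
$\bra{h}$, and $\bra{t}\varphi=+\bra{h}[\varphi,V]D^{-1}$. As $u\to0$,
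$|u|D$ tends to the squared transverse momentum of the soft parton, that is, to
$-\nabla^2$. For either sign of $u$ the effect is therefore the replacement
$\varphi\to u\,\nabla^{-2}[\varphi,V]$.

Only the poles of the commutator survive the factor $u$. They come from the
explicit denominators in Eq.~\eqref{H}:
\begin{align}
 [\psi_\lambda(u),V]=-\frac{ig}{u}\,\nabla_{-\lambda}J_\lambda(u)+O(1)\,,\qquad
 [F^{ic}(u),V]=\frac{g}{u}\,\nabla^ij^c(u)+O(1)\,.
\end{align}
In the remaining terms all denominators are fractions of hard partons. The
kernel of $\nabla^i\nabla^{-2}$ is $r^i/2\pi r^2$, so that
\begin{align}\label{soft}
 \psi_\lambda(0,b)\to-\frac{ig}{2\pi}\int d^2b'\,\frac{J_\lambda(0,b')}{r_\lambda}\,,\qquad
 F^{ic}(0,b)\to\frac{g}{(2\pi)^{3/2}}\int d^2b'\,\frac{r^i}{r^2}\,\rho^c(b')\,.
\end{align}
Inserting this in Eq.~\eqref{Theta} gives Eqs.~\eqref{SGP} and~\eqref{SFP}, provided
that we may normal order the product and take the limit under the integrals.

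Normal ordering produces one contraction, in which the operator absorbs both
daughters of the same splitting. This term vanishes already at finite $u$: the
core LCWFs do not depend on $\kappa$, the vertex is odd in $\kappa$, and $D$ and
the cutoff are even. In all other terms $\kappa$ is transferred between two core
partons, so the overlap decreases rapidly with $|\kappa|$. Since
$D\ge\kappa^2/|u|$, the factor $[\varphi,V]/D$ is bounded by a constant times
$1/|\kappa|$, uniformly in $u$. This is locally integrable in two dimensions.
Dominated convergence then justifies both $u\to0$ and $\Lambda\to\infty$, which
completes the derivation.

The content of Eq.~\eqref{SFP} is easiest to read in the helicity basis. For $x>0$,
\begin{align}\label{SFPhel}
 \theta_\sigma(-x,x,0)&=-\frac{\alpha_s}{\pi}\int_0^{1-x}\!dy\,\sqrt{\frac xy}
 \int\frac{d^2b\,d^2b'}{r_+}\,\Bigl\langle:\!\psi_+^\dagger(x,b)\,t^ct^e\,a^c_\sigma(x,b)\notag\\
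 &\qquad\times\bigl[a_+^{e\dagger}(y,b')\,\psi_+(y,b')
 +a_-^e(y,b')\,\psi_+(-y,b')\bigr]\!:\Bigr\rangle_h\,.
\end{align}
In the first term a gluon turns into a quark at $(x,b)$, while a quark turns into
a gluon at $(y,b')$. In the second, two gluons turn into a quark-antiquark pair.
Two selection rules follow. First, the SFP vanishes for every core without
gluons, although the SGP need not. This extends the pattern found in
Ref.~\cite{KQZ} to all such cores with massless quarks. Second, both poles vanish if all core
LCWFs have $L_z=0$, because the kernels are odd under $r\to-r$. Thus a nonzero SFP
requires both a constituent gluon and orbital motion.

\medskip

QCD evolution provides an independent test of Eq.~\eqref{SFPhel}. Restore the
perturbative short-distance behavior of the core. For
$q_+(u+v)\to g(u)\,q_+(v)$, Eq.~\eqref{H} gives the vertex
$-gt^c\,[\kappa_-a_+^{c\dagger}/\zeta+\kappa_+a_-^{c\dagger}]/(u\sqrt{2\pi u})$, where
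$\zeta=v/(u+v)$. We divide by $-D$ at large $\kappa$ and Fourier transform. For
$r\to0$,
\begin{align}\label{split}
 a^c_\sigma(u,b)\,\varphi(v,b')\;\to\;
 \frac{ig\,w}{2\pi\sqrt{2\pi u}}\,\frac{1}{r_\sigma}\,T^c\varphi(u+v,b)\,.
\end{align}
If $\varphi$ annihilates a quark, $w=1$ for equal and $w=\zeta$ for opposite signs of
the two helicities. If it annihilates a gluon, the standard splitting
amplitudes~\cite{AP} give $w=\zeta^{-1/2}$ and $w=\zeta^{3/2}$, respectively.

Only terms proportional to $1/r_-$ survive the angular integration in
Eq.~\eqref{SFPhel}, and they give $\int_{|r|>1/\mu}d^2r/r^2=2\pi\ln\mu+\dots$.
In the nonsinglet channel there are three sources. The $qg$ pair in the bra
has $w=1$ and color factor $-1/2N_c$. The $qg$ pair in the ket contributes only
for $\sigma=-$, with $w=1-z$ and the same color factor. Here $\xi=x+y$ and
$z=x/\xi$. The $gg$ pair in the ket has $w=z^{3/2}$ or $z^{-1/2}$ for
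$\sigma=+$ or $-$, color factor $-N_c/2$, and a further sign because the emitted
gluon is at $b'$. Using Eq.~\eqref{theta} we find
\begin{align}\label{evol}
 \frac{dT_-(-x,x,0)}{d\ln\mu}&=\frac{\alpha_s}{\pi}\int_x^1\frac{d\xi}{y}
 \Bigl[\frac{N_c}{2}z^2\,T_-(-x,\xi,-y)-\frac{1}{2N_c}T_-(-\xi,x,y)\Bigr]+\dots,\notag\\
 \frac{dT_+(-x,x,0)}{d\ln\mu}&=\frac{\alpha_s}{\pi}\int_x^1\frac{d\xi}{y}
 \Bigl[\frac{N_c}{2}T_+(-x,\xi,-y)-\frac{1}{2N_c}T_+(-\xi,x,y)\notag\\
 &\hspace{7em}+\frac{1-z}{2N_c}\,T_-(-\xi,y,x)\Bigr]+\dots
\end{align}
All five terms agree with Eq.~(29) of Ma and Wang~\cite{MW}, whose $T_+(u,v)$ is
proportional to our $T_+(-u,u-v,v)=T_-(-v,v-u,u)$. Their other nonsinglet terms
contain the SFP itself and are of higher order in our counting. The radiatively
generated SFP of Refs.~\cite{Pirnay,BLMP} thus starts as the short-distance
logarithm of Eq.~\eqref{SFP}. The integral over hadronic distances is the initial
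condition that was missing.

\medskip

For an explicit model we take the $qqq$ and $qqqg$ states of
Refs.~\cite{Pirnay,BLMP} with asymptotic distribution amplitudes. The cut
$\epsilon$ is removed at the end, since all integrals converge. These LCWFs are
$\Psi\propto\exp(-a_N^2\sum k_l^2/x_l)$, with an extra $\sqrt{x_g}$ for $qqqg$.
The normalized distributions of fractions are $120\,x_1x_2x_3$ and
$\frac12 8!\,x_1x_2x_3x_g^2$. They have $L_z=0$, so we add their lowest orbital
partners, cf.\ Ref.~\cite{JMY}. In the state $(\ket{+}+s_+\ket{-})/\sqrt2$, each
configuration with parton helicities summing to $+1/2$ is given the LCWF
\begin{align}\label{model}
 \frac{\Psi}{\sqrt2}\Bigl[1+m_Na_N^2s_+\sum_l\beta_l\frac{(k_l)_-}{x_l}\Bigr]
 \;\longleftrightarrow\;
 \frac{\widetilde\Psi}{\sqrt2}\Bigl[1+\frac i2\,m_Ns_+B_-\Bigr]\,.
\end{align}
The second form is in position space, with $B=\sum\beta_l(b_l-R)$ and
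$R=\sum x_lb_l$. Only partons of positive helicity have $\beta_l\neq0$. The mirror
configurations follow from parity.

We fix the $\beta_l$ by local matrix elements, neglecting the $O(g)$ terms in the
bad field components. Changing one right-handed spinor index from good to bad
multiplies a parton amplitude by $(k_l)_+/x_l$ and the nucleon spinor by
$m_Ns_+$, up to a common factor. The Gaussian has
$\langle k_l\cdot k_j\rangle=(x_l\delta_{lj}-x_lx_j)/a_N^2$. The average of the
first factor, divided by the second, is therefore
\begin{align}
 \eta_l=\beta_l\langle1/x_l\rangle-\sum_j\beta_j\,.
\end{align}
Here $\langle1/x_l\rangle=5$ for $qqq$, while for $qqqg$ it is $8$ for a quark and
$4$ for the gluon. Lorentz covariance requires the $\eta_l$ of the
positive-helicity partons to sum to one, with the gluon counted twice.

For $u_\uparrow u_\uparrow d_\downarrow$ this gives $\beta_u=1/6$. For
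$u_\uparrow u_\downarrow d_\uparrow$, the normalization $(f_N+\lambda_1)/2$ of the
twist-4 amplitude $\Phi_4$~\cite{BFMS} means $\eta_d=(1+\ell)/2$, with
$\ell=\lambda_1/f_N$. Hence $\beta_{u,d}=1/6\mp\ell/10$. For
$q_\downarrow q_\downarrow q_\uparrow g_\uparrow$, the difference $\eta_q-\eta_g$ is an
unknown genuine twist-5 coupling. We set it to zero, in the spirit of Wandzura
and Wilczek, and obtain $\beta_q=1/15$, $\beta_g=2/15$.

The transverse integrals are now elementary. Neither operator moves a parton or
changes the fraction carried at a given point, so the bra and the ket contain the
same Gaussian. In this Gaussian, the separation $r$ of two partons with fractions
$x,y$ is independent of their center of momentum and of the other positions.
If their coefficients are $\beta,\beta'$, averaging at fixed $r$ gives
\begin{align}\label{regress}
 B\;\to\; r\,\frac{\beta y-\beta'x}{x+y}\,.
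\end{align}

Consider first the valence contribution to the SGP. The spin-dependent density,
including the mirror configurations, is
$-m_N|\widetilde\Psi|^2\,\tilde s\cdot B$. Each quark pair has color factor $-2/3$,
and $r^ir^j/r^2$ averages to $\delta^{ij}/2$. An ordered pair thus contributes
$(\alpha_sm_N/3\pi)(\beta I_1-\beta'I_2)$ per unit probability, where
\begin{align}
 I_2(x)&=120\,x^2\int_0^{1-x}\!dy\,\frac{y(1-x-y)}{x+y}=60x^2(1-x^2+2x\ln x)\,,
\end{align}
and $I_1=20x(1-x)^3-I_2$. The configurations $u_\uparrow u_\downarrow d_\uparrow$ and
$u_\uparrow u_\uparrow d_\downarrow$ carry $1/3$ and $2/3$ of the $L_z=0$ probability
$P_{uud}$. Summing over pairs,
\begin{align}\label{SGPmodel}
 T^u(-x,0,x)&=\frac{\alpha_sm_NP_{uud}}{3\pi}
 \Bigl[\Bigl(\frac59-\frac{\ell}{15}\Bigr)I_1-\Bigl(\frac7{18}+\frac{\ell}{30}\Bigr)I_2\Bigr]\,,\notag\\
 T^d(-x,0,x)&=\frac{\alpha_sm_NP_{uud}}{3\pi}
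 \Bigl[\Bigl(\frac19+\frac{\ell}{15}\Bigr)I_1-\Bigl(\frac5{18}-\frac{\ell}{30}\Bigr)I_2\Bigr]\,.
\end{align}
Both $I_1$ and $I_2$ integrate to $1/2$, so $\int dx\,(T^u+T^d)=0$, as Burkardt's
sum rule~\cite{Burkardt} demands for a three-quark core.

The SFP comes entirely from $qqqg$. No two configurations of the model differ
only in the gluon helicity, so $T_+(-x,x,0)=0$. For $T_-$ we need the
$q_\downarrow q_\downarrow q_\uparrow g_\uparrow$ state. Its two LCWFs are proportional
to $\lambda_2^g\pm\lambda_3^g$, by Eqs.~(44) and~(47) of Ref.~\cite{BLMP}. Let $C_n$
be the color tensor $\epsilon^{ijk}$ with $t^c$ acting on the $n$th quark.
Then $C_1+C_2+C_3=0$, $\langle C_n|C_n\rangle=8$ and $\langle C_n|C_m\rangle=-4$
for $n\ne m$. The state, Eq.~(31) of that reference, becomes proportional to
\begin{align}
 \lambda_2^g\,(C_1-C_2)\ket{u_\downarrow d_\downarrow u_\uparrow g_\uparrow}
 +\lambda_3^g\,C_3\bigl(\ket{u_\downarrow u_\downarrow d_\uparrow g_\uparrow}
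 -\ket{u_\downarrow d_\downarrow u_\uparrow g_\uparrow}\bigr)\,.
\end{align}
The two terms have squared norms $24(\lambda_2^g)^2$ and $24(\lambda_3^g)^2$. In
the first, the $q_\uparrow g_\uparrow$ pair is a color antisextet and the quark is a
$u$. In the second, the pair is a triplet and the quark is a $u$ with probability
$1/3$. The matrix $t^ct^e$ in Eq.~\eqref{SFPhel} has eigenvalue $-1/2$ on the
antisextet, by the Fierz identity, and $-1/6$ on the triplet. The color-flavor
weights are therefore
\begin{align}
 W_u=-\frac{9(\lambda_2^g)^2+(\lambda_3^g)^2}{18\,[(\lambda_2^g)^2+(\lambda_3^g)^2]}\,,\qquad
 W_d=-\frac{(\lambda_3^g)^2}{9\,[(\lambda_2^g)^2+(\lambda_3^g)^2]}\,.
\end{align}
The kernel $1/r_+$ selects the term $-\frac i4m_Ns_-B_+$ in the product of bra and
ket. Integration over the spectator fractions leaves the longitudinal overlap
$\frac1{12}8!\,(xy)^{3/2}(1-x-y)^3$. With Eqs.~\eqref{theta} and~\eqref{regress},
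\begin{align}
 T^q_-(-x,x,0)=1680\,\frac{\alpha_s}{\pi}\,m_NP_{uudg^\uparrow}W_q\,x^2
 \int_0^{1-x}\!dy\;y(1-x-y)^3\,\frac{\beta_qy-\beta_gx}{x+y}\,.
\end{align}
Inserting $\beta_g=2\beta_q=2/15$ and writing $\bar x=1-x$, we arrive at
\begin{align}\label{SFPmodel}
 T^q(-x,x,0)&=-\Delta T^q(-x,x,0)=56\,\frac{\alpha_s}{\pi}\,m_NP_{uudg^\uparrow}W_q\,x^2K(x)\,,\notag\\
 K(x)&=\frac{\bar x^4(1-16x)}{20}
 -3x^2\Bigl(\ln x+\bar x+\frac{\bar x^2}{2}+\frac{\bar x^3}{3}\Bigr)\,.
\end{align}
The function $K$ starts at $1/20$, changes sign near $x=0.12$, and behaves as
$-\bar x^5/10$ for $x\to1$.

No parameter is adjusted to spin asymmetries. At $\mu^2=1$~GeV$^2$,
Ref.~\cite{BLMP} uses $\alpha_s=0.5$ and finds $P_{uud}\simeq0.17$ and, for equal
Gaussian widths, $P_{uudg^\uparrow}\simeq0.37$. Its couplings are
$(f_N,\lambda_2^g,\lambda_3^g)=(5.0,\,2.3,\,0.54)\times10^{-3}$~GeV$^2$, and
$\lambda_1=-0.027$~GeV$^2$~\cite{BFMS}. At $x=0.35$, Eq.~\eqref{SGPmodel} then gives
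$T^u\simeq5$~MeV and $T^d\simeq-6$~MeV. The opposite signs of the two flavors agree
with Refs.~\cite{VPR,BLFQ}. At the same $x$, Eq.~\eqref{SFPmodel} gives a $u$-quark SFP
of about $1$~MeV, while $W_d/W_u\simeq0.01$. The model thus predicts an SFP that
belongs almost entirely to the $u$ quark and is about a fifth of the valence SGP
at this point.

\medskip

Soft poles are absent from any valence-like input with bounded transverse
momenta. Once the end points of the LCWFs are taken from the Hamiltonian, states
with at most five partons generate both of them, continuously across the
boundaries of the parton regions. Equation~\eqref{SFP} holds for an arbitrary
core, so it can be applied to numerically determined LCWFs without extrapolating
to zero momentum fraction. It is a leading-order result, and rescattering of the
soft parton is not included. The numerical values are model estimates: they
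depend on the Gaussian ansatz and on the neglected twist-5 coupling, and the SGP
includes only the valence term. A comparison with measured asymmetries will also
require evolving this input to experimental scales.

\end{document}
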